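\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}

\title[Pseudocompact topologies with property $\sharp$]
{A short construction of pseudocompact group topologies with
property $\sharp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H11, Secondary 22A05, 20K45}
\keywords{Pseudocompact Abelian group, $h$-embedded subgroup,
$G_\delta$-dense, torsion-free rank, SCH}

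\begin{document}

\begin{abstract}
Galindo and Macario proved, assuming the Singular Cardinal Hypothesis,
that every pseudocompact Abelian group can be given a pseudocompact
group topology in which all characters of countable subgroups extend to
continuous characters of the whole group (property~$\sharp$).

We give a short elementary proof. The topology is defined by a
triangular array of characters, and all that is needed about the
original topology follows from one lemma on chains of closed subgroups.
The same argument yields their ZFC existence theorems, including the one
for groups of cardinality at most $2^{2^{\cc}}$.
\end{abstract}

\maketitle

\section{Introduction}

A Tychonoff space is called pseudocompact when it carries no unbounded
continuous real function. By a theorem of Comfort and Ross \cite{CR},
the pseudocompact groups are the $G_\delta$-dense subgroups of compact
groups. In spite of this closeness to compactness, an infinite
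pseudocompact group may have only finite compact subsets. Dikranjan and
Shakhmatov asked whether this behaviour puts any restriction on the
algebraic structure.

\begin{question}[\cite{DS05}]\label{Q}
Can every pseudocompact Abelian group be given a pseudocompact group
topology in which all compact sets are finite?
\end{question}

Galindo and Macario \cite{GM} answered Question~\ref{Q} affirmatively
under the Singular Cardinal Hypothesis (SCH). Their main theorem
\cite[Theorem 5.8]{GM} gives more: the topology can be chosen with
\emph{property~$\sharp$}, which means that every character of a
countable subgroup extends to a continuous character of the group.
Pseudocompact groups with this property go back to Tkachenko \cite{T88};
further examples appear in \cite{ACDT}.

The proof in \cite{GM} is the only one known to us. It builds
$G_\delta$-dense independent sets with property~$\sharp$ in powers of
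compact groups, enlarges the groups they generate by a refinement
theorem of Comfort and Galindo \cite{CG}, and returns to the given group
through a duality theorem of Hern\'andez and Macario \cite{HM}. Its
cardinal hypotheses are then verified by means of basic subgroups, the
theory of the divisible weight of Dikranjan and Giordano Bruno
\cite{DG}, and results on the cardinalities of pseudocompact groups. The
recent description of the algebraic structure of pseudocompact Abelian
groups by Dikranjan, Dorantes-Aldama and Shakhmatov \cite{DDS} also
relies on \cite{DG}.

We prove the theorem of Galindo and Macario (Theorem~\ref{main} below)
without any of these tools. Property~$\sharp$ asks for one character
with prescribed values at countably many points, and pseudocompactness
asks for one point with prescribed values under countably many
characters. We arrange both points and characters in $\omega_1$ levels.
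The first demand is met by letting each character take care of the
points of lower level, and the second by letting certain points take
care of the characters of lower level. The two prescriptions occupy
opposite sides of the diagonal, so they never conflict. This is done in
Section~3. It requires only $\lambda=\lambda^\omega$ independent
elements of maximal order in a group of cardinality at most
$2^{2^\lambda}$. Since $2^{2^\lambda}$ is also the elementary bound for
the closure of a set of $\lambda$ points, a Baire-type argument is
enough to reduce the theorem to this case (Sections 4 and~5).

The symmetry between the two demands was discovered in \cite{HM}. It is
central in \cite{GM} and is also present in the self-dual groups of
\cite{T09}. Escaping a countable set along an index set of uncountable
cofinality is a familiar device: see \cite[Lemma 3.1]{GM}, and the
construction of independent $G_\delta$-dense sets in $\omega_1$-th
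powers in \cite{DGS}. Our contribution is to obtain both properties at
once, directly on the given group, and to notice how little structure
theory is then needed. The sources of the auxiliary lemmas are indicated
where they occur.

\subsection*{On notation and background}
Groups are Abelian and topologies are Hausdorff. A \emph{character} is a
homomorphism, continuous or not, into the multiplicative circle group
$\T$. For an integer $n\geq0$ we put $\Z(n)=\Z/n\Z$ and
$\T_n=\{z\in\T: z^n=1\}$; in particular $\Z(0)=\Z$ and $\T_0=\T$. We
write $A^{(\lambda)}$ for the direct sum of $\lambda$ copies of $A$ and
$r_0(G)$ for the torsion-free rank of $G$. The group $G$ is
\emph{bounded} if $nG=\{0\}$ for some $n\geq1$.

An infinite cardinal $\lambda$ will be called \emph{stable} if
$\lambda^\omega=\lambda$. Stable cardinals are at least $\cc$, and both
$2^\kappa$ and $\kappa^\omega$ are stable for infinite $\kappa$. The only
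consequence of SCH that we use is that every cardinal $\kappa\geq\cc$ of
uncountable cofinality is stable \cite[Theorem 5.22]{J}.

The other facts quoted in the proof are the following classical ones.
\begin{enumerate}
\item[(F1)] A homomorphism from a subgroup of $G$ to a divisible group
extends to $G$. Every group embeds in a divisible group, and divisible
groups are direct sums of countable groups
\cite[Theorems 21.1, 24.1, 23.1]{F}.
\item[(F2)] Bounded groups are direct sums of cyclic groups. Every
infinite subgroup lies in a pure subgroup of the same cardinality. A
pure subgroup $A$ of $G$ is a direct summand if $G/A$ is a direct sum of
cyclic groups \cite[Theorem 17.2, Proposition 26.2, Theorem 28.2]{F}.
\item[(F3)] In a Hausdorff space, $|\cl A|\leq2^{2^{|A|}}$. In a
pseudocompact space, $\bigcap_k\cl U_k\neq\emptyset$ for every
decreasing sequence of nonempty open sets $U_k$
\cite[Theorems 1.5.3, 3.10.23]{E}.
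\item[(F4)] Pseudocompact groups are totally bounded. Products of
pseudocompact groups and $G_\delta$-dense subgroups of compact groups
are pseudocompact \cite{CR}.
\end{enumerate}

\section{Elementary facts on property $\sharp$}

\begin{definition}[\cite{T88,GM}]
A subgroup $N$ of a topological group $G$ is \emph{$h$-embedded} if each
character of $N$ is the restriction of a continuous character of $G$.
When this holds for all countable $N$, the group $G$ has
\emph{property~$\sharp$}.
\end{definition}

Both lemmas of this section are known \cite[Section 2]{GM}. The first
one links property~$\sharp$ with Question~\ref{Q} and is used only in
Section~6. Its proof is the standard one, see
\cite[Proposition 2.1]{ACDT} and \cite[Section 2]{XY}.

\begin{lemma}\label{compact}
In a group with property~$\sharp$, all compact sets are finite.
\end{lemma}

\begin{proof}
Every countable subgroup $N$ is closed: if $x\notin N$, some character
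of $N+\langle x\rangle$ is trivial on $N$ but not at $x$, and it has a
continuous extension. An infinite compact set would therefore meet some
countable subgroup $N$ in a countably infinite compact set, and $N$
would contain a sequence of nonzero elements $x_k\to0$. Then
$\chi(x_k)\to1$ for every $\chi$ in the compact group $\Hom(N,\T)$. Each
function $\chi\mapsto\chi(x_k)$ has Haar integral $0$, so this
contradicts the dominated convergence theorem.
\end{proof}

\begin{lemma}\label{products}
If $G_1$ and $G_2$ are pseudocompact groups with property~$\sharp$, then
so is $G_1\times G_2$.
\end{lemma}

\begin{proof}
The product is pseudocompact by (F4). A countable subgroup $N$ lies in a
product $N_1\times N_2$ of countable subgroups, and by (F1) a character
of $N$ extends to a character $(x,y)\mapsto\chi_1(x)\chi_2(y)$ of
$N_1\times N_2$. Now extend each $\chi_i$ continuously to $G_i$.
\end{proof}

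\section{Property $\sharp$ on groups with many independent elements}

We start with the countable version of the
Hewitt--Marczewski--Pondiczery theorem, due to Engelking and
Kar{\l}owicz \cite{EK}, and recall its proof.

\begin{lemma}\label{HMP}
Let $\lambda$ be stable, let $|J|\leq2^\lambda$, and let
$1\leq|S_j|\leq\lambda$ for $j\in J$. Then some family
$\{d_\xi:\xi<\lambda\}$ in $\prod_{j\in J}S_j$ projects onto every
countable subproduct.
\end{lemma}

\begin{proof}
We may assume that every $S_j$ equals $\lambda$ and that $J$ consists of
subsets of $\lambda$. For a countable set $C\subseteq\lambda$ and a map
$\varphi\colon\mathcal P(C)\to\lambda$ that vanishes off a countable
set, consider the point $(\varphi(j\cap C))_{j\in J}$. There are at most
$\lambda^\omega\cdot(\cc\cdot\lambda)^\omega=\lambda$ such points. Given
a countable $J_0\subseteq J$, choose $C$ so that the sets $j\cap C$,
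$j\in J_0$, are distinct. A suitable $\varphi$ then produces any
prescribed values on $J_0$.
\end{proof}

\begin{corollary}\label{characters}
If $\mu$ is stable and $|G|\leq2^\mu$, then $G$ has characters $\chi_i$,
$i<\mu$, such that every character of every countable subgroup of $G$ is
the restriction of some $\chi_i$.
\end{corollary}

\begin{proof}
By (F1), $G$ is a subgroup of a direct sum $E=\bigoplus_{j\in J}E_j$ of
countable groups. After discarding unused summands, $|J|\leq2^\mu$.
Apply Lemma~\ref{HMP} to $\Hom(E,\T)=\prod_j\Hom(E_j,\T)$, whose factors
have at most $\cc\leq\mu$ elements, and restrict the resulting
characters to $G$. They are as required, because a countable subgroup of
$G$ lies in the sum of countably many $E_j$, and its characters extend
to that sum.
\end{proof}

\begin{definition}
Let $n\geq0$. A group $G$ is \emph{$n$-ample} if $nG=\{0\}$ and there is
a stable cardinal $\lambda$ such that
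\[
G\text{ contains a copy of }\Z(n)^{(\lambda)}
\qquad\text{and}\qquad |G|\leq2^{2^\lambda}.
\]
It is \emph{ample} if it is $n$-ample for some $n$.
\end{definition}

For $n=0$ this just says that $\lambda\leq r_0(G)$ and
$|G|\leq2^{2^\lambda}$; the group may well have torsion. The next
proposition contains the whole construction.

\begin{proposition}\label{construction}
Every ample group admits a pseudocompact group topology with
property~$\sharp$.
\end{proposition}

\begin{proof}
Let $n$ and $\lambda$ witness that $G$ is ample, and put $\mu=2^\lambda$.
Take characters $\chi_i$, $i<\mu$, as in Corollary~\ref{characters}. By
Lemma~\ref{HMP}, take also a family $\{d_\xi:\xi<\lambda\}$ in the
compact group $K=\T_n^{\,\mu\times\omega_1}$ that projects onto every
countable subproduct.

Since $\lambda\geq\omega_1$, the group $G$ has a subgroup
\[
F=\bigoplus_{\beta<\omega_1}F_\beta,\qquad\text{where }
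F_\beta=\bigoplus_{\xi<\lambda}\langle x_{\beta,\xi}\rangle
\text{ and }\langle x_{\beta,\xi}\rangle\cong\Z(n).
\]
Embed each $F_\beta$ in a divisible group $D_\beta$, extend the inclusion
$F\to\bigoplus_\beta D_\beta$ to a homomorphism
$\rho\colon G\to\bigoplus_\beta D_\beta$, and set
\[
G_\alpha=\rho^{-1}\Bigl(\bigoplus_{\beta<\alpha}D_\beta\Bigr)
\qquad(\alpha<\omega_1).
\]
Every countable subset of $G$ lies in some $G_\alpha$, and
$G_\alpha\cap\bigoplus_{\beta\geq\alpha}F_\beta=\{0\}$. The latter
equality allows us to prescribe a character separately on $G_\alpha$ and
on $\bigoplus_{\beta\geq\alpha}F_\beta$. By (F1) there is thus, for each
$(i,\alpha)\in\mu\times\omega_1$, a character $\psi_{i,\alpha}$ of $G$
with
\begin{align}
\psi_{i,\alpha}(x)&=\chi_i(x)
 &&\text{for }x\in G_\alpha,\label{below}\\
\psi_{i,\alpha}(x_{\beta,\xi})&=d_\xi(i,\alpha)
 &&\text{for }\alpha\leq\beta<\omega_1,\ \xi<\lambda.\label{above}
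\end{align}
As $nG=\{0\}$, these characters are the coordinates of a homomorphism
$\Psi\colon G\to K$. We give $G$ the topology induced by $\Psi$.

\begin{enumerate}
\item \emph{The topology has property~$\sharp$ and is Hausdorff.} Let
$\chi$ be a character of a countable subgroup $N$. Choose $i$ with
$\chi_i|_N=\chi$ and $\alpha$ with $N\subseteq G_\alpha$. By
\eqref{below}, the continuous character $\psi_{i,\alpha}$ extends
$\chi$. Since nontrivial cyclic groups have nontrivial characters, it
follows also that $\Psi$ is injective.

\item \emph{The topology is pseudocompact.} Let
$C\subseteq\mu\times\omega_1$ be countable, and choose $\beta<\omega_1$
with $C\subseteq\mu\times\beta$. By \eqref{above}, $\Psi(x_{\beta,\xi})$
agrees with $d_\xi$ on $C$ for all $\xi<\lambda$. So $\Psi(G)$ projects
onto every countable subproduct of $K$. It is therefore
$G_\delta$-dense in $K$, and (F4) applies.\qedhere
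\end{enumerate}
\end{proof}

\section{Ample summands and the size of pseudocompact groups}

Consider the following two conditions on a group $G$.
\begin{enumerate}
\item[(A)] For every $n\geq1$ with $nG$ infinite, there is a stable
$\lambda$ such that $\lambda\leq|nG|\leq2^{2^\lambda}$.
\item[(B)] If $G$ is unbounded, there are $n\geq1$ and a stable
$\lambda$ such that $\lambda\leq r_0(G)$ and $|nG|\leq2^{2^\lambda}$.
\end{enumerate}
Our first lemma is purely algebraic. The idea of splitting off a bounded
summand is taken from \cite[Lemma 4.1]{GM}, and that of controlling
bounded groups by the cardinals $|nG|$ from \cite[Theorem 6.2]{DS98}. A
different minimal choice of decomposition serves a similar purpose in
\cite{DDS}.

\begin{lemma}\label{decomposition}
A group satisfying \textup{(A)} and \textup{(B)} is a finite direct sum
of groups each of which is finite or ample.
\end{lemma}

\begin{proof}
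If $G$ is bounded, put $A_0=\{0\}$. Otherwise take $n$ as in (B), and let
$A_0\supseteq nG$ be a pure subgroup with $|A_0|=|nG|$; it is $0$-ample
because $r_0(nG)=r_0(G)$. In both cases $G/A_0$ is bounded. By (F2), $G$
is the direct sum of $A_0$ and finitely many groups $\Z(q)^{(\gamma)}$
with $q$ a prime power. Adding the finite ones to $A_0$, we obtain a
decomposition
\[
G=A\oplus B_1\oplus\dots\oplus B_s\qquad(s\geq0)
\]
in which
\begin{enumerate}
\item $A$ is finite or $0$-ample;
\item each $B_i$ is infinite, is annihilated by a prime power $q_i$, and
contains a copy of $\Z(q_i)^{(|B_i|)}$.
\end{enumerate}
Among all decompositions with these two properties choose one with $s$
least. We show that each $B_i$ is then ample.

We have $|A|<|B_i|$, since otherwise $B_i$ could be merged into $A$.
Likewise $|B_j|<|B_i|$ if $j\neq i$ and $q_i$ divides $q_j$, since
otherwise $B_i$ could be merged into $B_j$. Let $\ell$ be the least
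common multiple of those $q_j$ that $q_i$ does not divide ($\ell=1$ if
there are none). Thus every summand other than $B_i$ is either smaller
than $B_i$ or annihilated by $\ell$. Being a prime power, $q_i$ does not
divide $\ell$, so $|\ell B_i|=|B_i|$ by (2). Hence $|\ell G|=|B_i|$, and
(A) gives a stable $\lambda$ with $\lambda\leq|B_i|\leq2^{2^\lambda}$.
By (2), $B_i$ is $q_i$-ample.
\end{proof}

Conditions (A) and (B) will be deduced from the following form of the
Baire property. The proof is a Cantor scheme in the manner of Mycielski
\cite{M}.

\begin{lemma}\label{chain}
Let $N_1\subseteq N_2\subseteq\cdots$ be closed subgroups of a
pseudocompact group $G$. If every $N_k$ has infinite index, then
$\bigcup_kN_k$ has index at least $\cc$. In particular, if the $N_k$
cover $G$, then one of them has finite index.
\end{lemma}

\begin{proof}
A nonempty open set meets infinitely many cosets of each $N_k$, because
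finitely many of its translates cover $G$. We define nonempty open sets
$U_s$, $s\in\{0,1\}^k$, starting from $U_\emptyset=G$. Given the sets of
level $k-1$, pick two points in each of them so that all $2^k$ points
lie in different cosets of $N_k$. Choose open neighbourhoods
$U_{s0},U_{s1}$ of the two points picked in $U_s$, with closures
contained in $U_s$. As $G/N_k$ is Hausdorff, we can arrange that the
$2^k$ new sets have pairwise disjoint images in $G/N_k$.

For every $f\in\{0,1\}^\omega$, (F3) provides a point
$x_f\in\bigcap_kU_{f|k}$. If $f\neq g$, then $x_f-x_g\notin N_k$ for all
large $k$. So the points $x_f$ lie in different cosets of
$\bigcup_kN_k$.
\end{proof}

Two well-known estimates (see \cite{vD,CRo,DS98}) follow at once.

\begin{corollary}\label{continuum}
Let $G$ be a pseudocompact group. If $G$ is infinite, then
$|G|\geq\cc$. If $G$ is unbounded, then $r_0(G)\geq\cc$.
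\end{corollary}

\begin{proof}
For the first assertion take $N_k=\{0\}$. For the second take
$N_k=\{x:k!\,x=0\}$, which has infinite index when $G$ is unbounded. The
quotient of $G$ by its torsion subgroup then has at least $\cc$
elements, and the rank of an uncountable torsion-free group equals its
cardinality.
\end{proof}

\section{Existence of pseudocompact topologies with property $\sharp$}

We first collect what has been obtained in ZFC.

\begin{theorem}\label{criterion}
Every Abelian group satisfying \textup{(A)} and \textup{(B)} admits a
pseudocompact group topology with property~$\sharp$.
\end{theorem}

\begin{proof}
Decompose the group by Lemma~\ref{decomposition}. Give the finite
summands the discrete topology and the ample ones the topology of
Proposition~\ref{construction}, and apply Lemma~\ref{products}.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.6]{GM}}]\label{small}
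If $G$ is a pseudocompact Abelian group and $|G|\leq2^{2^{\cc}}$, then
some pseudocompact group topology on $G$ has property~$\sharp$.
\end{corollary}

\begin{proof}
Each $nG$ is pseudocompact, being a continuous image of $G$. By
Corollary~\ref{continuum}, conditions (A) and (B) hold with
$\lambda=\cc$.
\end{proof}

Under SCH the restriction on the cardinality disappears.

\begin{theorem}[SCH; {\cite[Theorem 5.8]{GM}}]\label{main}
If $G$ is any pseudocompact Abelian group, then some pseudocompact group
topology on $G$ has property~$\sharp$.
\end{theorem}

\begin{proof}
Let $\kappa\geq\cc$. If $\kappa$ has uncountable cofinality, it is stable
by SCH. Otherwise $\kappa>\cc$ is the supremum of a sequence of successor
cardinals above $\cc$, and these are stable. In either case $\kappa$ is
the supremum of a nondecreasing sequence of stable cardinals. Taking the
subgroups generated by initial segments of an enumeration, we see that
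\begin{itemize}
\item[$(\dagger)$] every group of cardinality at least $\cc$ is the
union of a chain $A_1\subseteq A_2\subseteq\cdots$ of subgroups of
stable cardinality.
\end{itemize}
By Theorem~\ref{criterion} it suffices to check (A) and (B).

\emph{Condition \textup{(A)}.} Suppose that $nG$ is infinite. It is
pseudocompact, so $|nG|\geq\cc$ by Corollary~\ref{continuum}. Write
$nG=\bigcup_kA_k$ as in $(\dagger)$. By Lemma~\ref{chain}, the closure
in $nG$ of some $A_k$ has finite index in $nG$. With $\lambda=|A_k|$,
(F3) gives $\lambda\leq|nG|\leq2^{2^\lambda}$.

\emph{Condition \textup{(B)}.} Suppose that $G$ is unbounded, and let
$F$ be a free subgroup such that $G/F$ is torsion. Then
$|F|=r_0(G)\geq\cc$ by Corollary~\ref{continuum}. Write $F=\bigcup_kA_k$
as in $(\dagger)$. The closed subgroups
\[
N_k=\{x\in G: k!\,x\in\cl_G A_k\}
\]
form a chain that covers $G$. By Lemma~\ref{chain}, some $N_k$ has
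finite index $r$, and then $nG\subseteq\cl_GA_k$ for $n=r\cdot k!$. With
$\lambda=|A_k|$ we have $\lambda\leq r_0(G)$ and, by (F3),
$|nG|\leq2^{2^\lambda}$.
\end{proof}

SCH was used only to obtain $(\dagger)$. The question, raised in
\cite{GM}, of whether Theorem~\ref{main} holds in ZFC is not settled
here.

\begin{remark}
The ZFC criterion of \cite[Theorem 5.5]{GM} is also covered. It concerns
groups $G=G_0\oplus\bigoplus_{i=1}^s\Z(q_i)^{(\gamma_i)}$, with $q_i$
prime powers, and its hypotheses provide infinite cardinals $\kappa_i$
and (unless $G_0$ is trivial) $\kappa$ such that
\[
\kappa_i^\omega\leq\gamma_i\leq2^{\kappa_i},\qquad
\kappa^\omega\leq r_0(G_0),\qquad m(|G_0|)\leq2^\kappa.
\]
Here $m(\alpha)$ is the least size of a $G_\delta$-dense subset of
$\{0,1\}^\alpha$. Distinct coordinate functions remain distinct on a
dense set, so $\alpha\leq2^{m(\alpha)}$, and hence
$|G_0|\leq2^{2^\kappa}$. The summands are therefore ample, with
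$\lambda=\kappa_i^\omega$ and $\lambda=\kappa^\omega$ respectively, and
Proposition~\ref{construction} and Lemma~\ref{products} apply.
\end{remark}

\section{Consequences for compact sets and duality}

We close with the applications that motivated \cite{GM}. Recall that a
topological group is \emph{reflexive} if the evaluation map into its
Pontryagin bidual is a topological isomorphism.

\begin{corollary}[\cite{GM}]
Let $G$ be an infinite pseudocompact Abelian group, and assume SCH or
$|G|\leq2^{2^{\cc}}$. Then $G$ has a pseudocompact group topology in
which all compact sets are finite, and which makes it a noncompact
reflexive group.
\end{corollary}

\begin{proof}
Take the topology of Theorem~\ref{main} or Corollary~\ref{small}. Its
compact sets are finite by Lemma~\ref{compact}; in particular it is not
compact. Finally, every pseudocompact Abelian group with
property~$\sharp$ is reflexive \cite[Theorem 2.4]{ACDT}.
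\end{proof}

\end{document}
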